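\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cEnd}{\mathop{\mathcal{E}nd}\nolimits}
\newcommand{\cHom}{\mathop{\mathcal{H}om}\nolimits}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
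\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title{Fourier--Mukai partners of $\PP^1$-bundles over varieties with globally generated canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uehara and Watanabe classified the Fourier--Mukai partners of $\PP^1$-bundles over elliptic curves over algebraically closed fields. We replace the elliptic curve by any smooth projective variety with globally generated canonical bundle, over any field. We show that every partner of the $\PP^1$-bundle is a conic bundle over a partner of the base, and we determine which smooth conic bundles occur. Singular ones can occur only in characteristic $2$. For $\PP^1$-bundles over complex K3 surfaces we obtain an explicit list.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p\ge 0$. For a smooth projective variety $X$ over $k$, write $\FM(X)$ for the set of its \emph{Fourier--Mukai partners}, that is, of smooth projective varieties $Y$ with $D^b(Y)\cong D^b(X)$, taken up to isomorphism. Bondal and Orlov \cite{BO01} prove that $\FM(X)=\{X\}$ if $\pm K_X$ is ample. Relative ampleness is not enough. Uehara \cite{Ue17} for $k=\C$, and Uehara and Watanabe \cite[Theorem 1.1]{UW23} for algebraically closed $k$, compute $\FM(X)$ for $\PP^1$-bundles over an elliptic curve. Non-trivial partners occur only for $X=\PP(\cO\oplus L)$ with $L$ of finite order $m\ge5$, and they are the surfaces $\PP(\cO\oplus L^i)$ with $(i,m)=1$.

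Several related results are known in higher dimensions. Toda \cite[Theorem 6.2]{To06} treats the product of an elliptic curve and a Fano variety. Equivalences of Fano fibrations which are relative to a fixed base are studied in \cite{LST10}. Using the work of Pirozhkov \cite{Pi23}, Uehara and Watanabe show that two derived equivalent $\PP^1$- or $\PP^2$-bundles over abelian varieties have derived equivalent bases \cite[Proposition 1.2]{UW23}; here the partner is assumed to be a bundle. More recently, Ito and Olander \cite{IO26} prove reconstruction when $\omega_X$ is torsion on no curve, and Zuo \cite{Zu26} classifies the partners of moduli spaces of stable bundles, which are isotrivial Fano fibrations over Jacobians.

Our main result concerns $\PP^1$-bundles over any base with globally generated canonical bundle. This includes curves of positive genus, K3 surfaces, Calabi--Yau and hyperk\"ahler varieties, and smooth subvarieties of abelian varieties. Nothing is assumed about the partner or the equivalence.

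\begin{theorem}\label{thm:main}
Let $M$ be a smooth projective variety over a field $k$ such that $\omega_M$ is globally generated. Let $V$ be a vector bundle of rank $2$ on $M$, and put $X=\PP(V)$.
\begin{enumerate}
\item Every $Y\in\FM(X)$ is a conic bundle $\rho\colon Y\to N$ with geometrically irreducible fibers over some $N\in\FM(M)$.
\item Suppose that $p\ne2$, or $\dim M=1$, or $V$ is decomposable. Then $\rho$ is smooth. Moreover, $\FM(X)$ consists exactly of the varieties $\PP(W)$, where $N\in\FM(M)$, $\beta\in\Br(N)[2]$, and $W$ is a $\beta$-twisted vector bundle of rank $2$ on $N$ for which there are equivalences
$\Psi_0\colon D^b(M)\to D^b(N)$ and $\Psi_1\colon D^b(M)\to D^b(N,\beta^{-1})$ with
\begin{equation}\label{eqn:intertwine}
\Psi_0(V\otimes -)\cong W\otimes\Psi_1(-).
\end{equation}
\item For $L\in\Pic M$, the partners of $\PP(\cO_M\oplus L)$ are exactly the varieties $\PP(\cO_N\oplus L')$, $L'\in\Pic N$, for which there is an equivalence $\Psi\colon D^b(M)\to D^b(N)$ with $\Psi(L\otimes-)\cong L'\otimes\Psi(-)$.
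\end{enumerate}
\end{theorem}

The problem is thus reduced to one on the base, which we solve in three cases. For an elliptic surface $f\colon M\to\PP^1$, let $\lambda_f$ be the smallest positive fiber degree of a divisor, and let $f_i\colon J^i(M)\to\PP^1$ be the relative Jacobian of degree $i$ as in \cite{Br98}.

\begin{theorem}\label{thm:explicit}
Let $X=\PP(V)\to M$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\omega_M$ is also ample, then $\FM(X)=\{X\}$.
\item Let $M=E$ be an elliptic curve over any field, and let $V=\cO_E\oplus L$ with $L$ of finite order $m$. Then
\[
\FM(X)=\{\PP(\cO_E\oplus L^i)\mid i\in(\Z/m\Z)^*\}/\cong .
\]
This set has $\varphi(m)/|H_L|$ elements, where $\varphi$ is the Euler function and
\[
H_L=\{i\in(\Z/m\Z)^*\mid \phi^*L\cong L^i\text{ for some }\phi\in\Aut_0(E)\}.
\]
If instead $L$ has infinite order, or if $k=\bar k$ and $V$ is indecomposable, then $\FM(X)=\{X\}$.
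\item Let $M$ be a K3 surface over $\C$. If $X\cong M\times\PP^1$, then its partners are the $N\times\PP^1$ with $N\in\FM(M)$. If $X\cong\PP(\cO_M\oplus f^*\cO(a))$ for an elliptic fibration $f\colon M\to\PP^1$ and some $a\ge1$, then
\[
\FM(X)=\{\PP(\cO_{J^i(M)}\oplus f_i^*\cO(a))\mid (i,\lambda_f)=1\}/\cong .
\]
In all other cases $\FM(X)=\{X\}$.
\end{enumerate}
\end{theorem}

For $k=\bar k$, part (ii) is the classification of \cite{UW23}. The proof there rests on elliptic fibrations of $X$ and on the theory of partners of surfaces. These tools are not available for us. We construct the ruling of $Y$ directly from the equivalence, and obtain the following statement.

\begin{theorem}\label{thm:structure}
Let $\pi\colon X\to M$ be a smooth conic bundle with $\omega_M$ globally generated, and let $\mc A_j\subset D^b(X)$ consist of the objects whose restriction to every geometric fiber lies in $\langle\cO(j)\rangle$. For every equivalence $\Phi\colon D^b(X)\to D^b(Y)$, there are an integer $j$ and a conic bundle $\rho\colon Y\to N$ with geometrically irreducible fibers such that $\Phi(\mc A_j)=\rho^*D^b(N)$.
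\end{theorem}

We find the fiber of $\rho$ through $y$ as the projection of $\cO_y$ to $\Phi(\mc A_j)$. The idea of studying projections of skyscraper sheaves with the help of canonical sections is due to Kawatani and Okawa \cite{KO15}, and Pirozhkov \cite{Pi26} studies the supports of such projections through their invariance under line bundles. Our additional input is that the diagonal is a divisor in $X\times_MX$. Its thickenings, rescaled by sections of $\omega_M$, are filtered by powers of $\omega_X$, and $\Phi$ respects such filtrations.

The conic bundle $\rho$ can be singular when $p=2$ (Example \ref{ex:wild}), and Theorem \ref{thm:structure} is false if $\omega_M$ is only semiample (Example \ref{ex:Enriques}). We do not know whether our results extend to bundles of higher rank.

In \S\ref{sec:conic} we collect facts on conic bundles. In \S\ref{sec:canonical} we show that the canonical morphism of $M$ contracts the support of $\Phi^{-1}(\cO_y)$. Theorem \ref{thm:structure} is proved in \S\ref{sec:construction}. Theorems \ref{thm:main} and \ref{thm:explicit} are deduced in \S\ref{sec:FM}, which ends with the two examples.

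\paragraph{Notation and conventions}
A \emph{variety} is smooth, projective and geometrically connected over $k$, and points are closed. A \emph{conic bundle} is a flat morphism of varieties whose geometric fibers are plane conics. For an elliptic curve $E$, we write $\Aut_0(E)$ for its automorphism group as a group scheme over $k$.

Functors between derived categories are derived, and $\Hom^i(A,B)=\Hom(A,B[i])$. A kernel $K$ acts by $K(P)=p_{2*}(K\otimes p_1^*P)$. Equivalences are exact and $k$-linear. They are given by kernels (\cite[Theorem 5.14]{Hu06}, \cite{CS07}) and remain equivalences after field extension \cite{Or02}. An isomorphism of integral functors means an isomorphism of kernels.

\section{Derived categories of conic bundles}\label{sec:conic}

\subsection{Semiorthogonal decompositions and gluing}

A smooth conic bundle $\pi\colon X\to M$ has the form $\PP(V)$, where $V=\pi_*\cO(1)$ is an $\alpha$-twisted bundle of rank $2$ for some $\alpha\in\Br(M)[2]$. By \cite{Or92,Be09}, the functor
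\[
\iota_j\colon D^b(M,\alpha^{-j})\to D^b(X),\qquad G\mapsto\pi^*G\otimes\cO(j)
\]
is fully faithful with admissible image $\mc A_j$, and
\[
D^b(X)=\langle\mc A_{j-1},\mc A_j\rangle,\qquad \Hom^*(\mc A_j,\mc A_{j-1})=0
\]
for all $j$. If $\iota_j^!$ denotes the right adjoint, then $\iota_j^!\iota_{j+1}\cong V\otimes-$.

\begin{lemma}\label{lem:gluing}
Let $D^b(X)=\langle\iota_0\mc D_0,\iota_1\mc D_1\rangle$ and $D^b(Y)=\langle\kappa_0\mc D_0',\kappa_1\mc D_1'\rangle$ be semiorthogonal decompositions into twisted derived categories of varieties, embedded by integral functors. There is an equivalence $D^b(X)\to D^b(Y)$ respecting them if and only if there are equivalences $\Psi_i\colon\mc D_i\to\mc D_i'$ with $\Psi_0\iota_0^!\iota_1\cong\kappa_0^!\kappa_1\Psi_1$.
\end{lemma}

\begin{proof}
Given $\Phi$, put $\Psi_i=\kappa_i^!\Phi\iota_i$. Conversely, a pretriangulated dg category with a two-term semiorthogonal decomposition is determined up to quasi-equivalence by its components and the quasi-isomorphism class of the gluing bimodule \cite[\S4]{KL15}. Here the bimodules are those defined by the kernels of $\iota_0^!\iota_1$ and $\kappa_0^!\kappa_1$.
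\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:smooth}
A conic bundle $\rho\colon Y\to N$ with geometrically irreducible fibers is smooth if $p\ne2$ or $\dim N=1$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Suppose that the fiber over $n$ is the double line $x_0^2=0$. Let $a,b,c$ be the coefficients of $x_1^2,x_1x_2,x_2^2$ in a local equation of $Y$. Since $Y$ is smooth, $x_1^2da+x_1x_2db+x_2^2dc$ has no zero on this line. Hence $da,db,dc$ span a space of dimension at least $2$ at $n$, and $\dim N\ge2$.

If $p\ne2$, we can bring the equation to the form $x_0^2+ax_1^2+bx_1x_2+cx_2^2$. As no fiber is reducible, $a,b,c$ vanish wherever $b^2-4ac$ does. So they vanish on a prime divisor through $n$, and their differentials at $n$ are proportional. This is a contradiction.
\end{proof}

\subsection{The relative diagonal}

Put $\Gamma=X\times_MX$ and $\tau=\omega_{X/M}^{-1}$. The diagonal $\Delta$ is a Cartier divisor on $\Gamma$ with normal bundle $\tau$. We regard $K_j=\cO_\Gamma(j\Delta)$ as a kernel on $X\times X$.

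\begin{lemma}\label{lem:K}
For $P\in D^b(X)$ we have $K_j(P)\in\mc A_j$ and $K_{j+2}(P)\cong K_j(P\otimes\tau)\otimes\tau$, and there is a distinguished triangle
\[
K_{j-1}(P)\to K_j(P)\to P\otimes\tau^j .
\]
The functor $K_j$ commutes with tensoring by $\pi^*\omega_M$.
\end{lemma}

\begin{proof}
The triangle comes from $0\to K_{j-1}\to K_j\to\Delta_*\tau^j\to0$. Since $\cO_\Gamma(\Delta)\cong\cO(1,1)\otimes(\det V)^{-1}$, base change gives
\[
K_j(P)\cong\iota_j\bigl(\pi_*(P(j))\otimes(\det V)^{-j}\bigr).
\]
The other assertions follow from this and $\tau\cong\cO(2)\otimes\pi^*(\det V)^{-1}$.
\end{proof}

In particular, $K_j(-\otimes\tau^{-j})$ is the projection to $\mc A_j$ along $\mc A_{j-1}$.

\section{Point objects and the canonical morphism}\label{sec:canonical}

In this section $k$ is algebraically closed. Let $\pi$ and $\Phi$ be as in Theorem \ref{thm:structure}, and put $P_y=\Phi^{-1}(\cO_y)$ for $y\in Y$. Since $\Phi$ commutes with Serre functors, we have $\dim X=\dim Y$ and
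\begin{equation}\label{eqn:serre}
P_y\otimes\omega_X\cong P_y .
\end{equation}
It follows that $\Supp P_y$ meets each fiber of $\pi$ in a finite set, because a sheaf of positive rank on $\PP^1$ is not invariant under $\cO(-2)$.

We first record three facts on minimal complexes.

\begin{lemma}\label{lem:minimal}
Let $F$ be a bounded complex of finite free modules over $R=\cO_{Y,y}$. Suppose that the entries of its differentials generate a proper ideal $\fa$. Let $T$ be an $R$-module of finite length.
\begin{enumerate}
\item If $\dim H^*(F\otimes T)=\dim T\cdot\dim H^*(F\otimes k)$, then $\fa T=0$.
\item If $\epsilon\colon T\to k$ is non-zero on an element killed by $\fa$, then $H^*(F\otimes\epsilon)$ is surjective.
\item If the image of $\delta\colon k\to T$ is not in $\fa T$, then $H^*(F\otimes\delta)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $F\otimes T$ is zero if and only if $\fa T=0$. This gives (i). For (ii), restrict $\epsilon$ to the submodule killed by $\fa$. For (iii), compose $\delta$ with $T\to T/\fa T$.
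\end{proof}

\begin{proposition}\label{prop:contract}
The morphism defined by $|K_M|$ contracts $\pi(\Supp P_y)$ to a point. Consequently $P_y\otimes\pi^*\omega_M\cong P_y$.
\end{proposition}

\begin{proof}
The first assertion gives a section of $\omega_M$ without zeros on $\pi(\Supp P_y)$, so it implies the second. Suppose it is false, and write $P=P_y$. Then there are $x_1,x_2\in\Supp P$ and $s_1,s_2\in H^0(M,\omega_M)$ with
\[
s_1(x_1)\ne0,\qquad s_2(x_2)\ne0,\qquad s_1(x_2)=s_2(x_1)=0 .
\]
Let $\ell_i$ be the fiber of $\pi$ through $x_i$. The derived restriction $P|_{\ell_i}$ is a direct sum of shifted sheaves of finite length, and it is non-zero at $x_i$. Fix an integer $r$ larger than all these lengths. We shall build a module on which two ideals of $R=\cO_{Y,y}$ fail to commute.

\smallskip\noindent\emph{Step 1. A filtered kernel.}
Let $D_i$ be the pull-back to $\Gamma$ of the divisor of $s_i$. Put
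\[
\mc I_j=\cO_\Gamma(-j\Delta+jD_1)\quad(j\ge0),\qquad
\mc I_j=\cO_\Gamma(-j\Delta+jD_2)\quad(j\le0).
\]
For $-r\le a\le r+1$, let $\mc U_a$ be the image of $\sum_{j=a}^r\mc I_j$ in $(K_r/K_{-r-1})\otimes_{\cO_M}k(M)$. Locally, trivialize $\omega_M$ and choose an equation $t$ of $\Delta$. Then $\mc I_j$ is generated by $e_j=(t/s_1)^j$ for $j\ge0$, and by $e_j=(t/s_2)^j$ for $j\le0$. Via the second projection, $\mc U_a$ is a free $\cO_X$-module with basis $e_a,\dots,e_r$, and
\begin{equation}\label{eqn:t}
te_j=s_1e_{j+1}\quad(j\ge0),\qquad te_j=s_2e_{j+1}\quad(j<0),\qquad e_{r+1}=0 .
\end{equation}
Moreover, $\mc U_j/\mc U_{j+1}\cong\mc I_j|_\Delta\cong\Delta_*\omega_X^j$ for $j\le r$.

By \eqref{eqn:serre}, the objects $U_a=\Phi(\mc U_a(P))$ are iterated extensions of $\cO_y$. They therefore form a filtration
\[
U:=U_{-r}\supset\dots\supset U_0\supset U_1\supset\dots\supset U_{r+1}=0
\]
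of an $R$-module, with quotients $k$, and $U_a/U_b=\Phi((\mc U_a/\mc U_b)(P))$.

\smallskip\noindent\emph{Step 2. The fibers at $x_1$ and $x_2$.}
Restrict the kernel of $\Phi^{-1}$ to $Y\times\{x_i\}$, and let $F_i$ be a minimal free complex representing its stalk at $y$. Let $\fa_i$ be the ideal of entries of its differentials. For an $R$-module $T$ of finite length, $F_i\otimes T$ is functorially the derived fiber of $\Phi^{-1}(T)$ at $x_i$. As $\mc U_a/\mc U_b$ is flat over the second factor, we get
\begin{equation}\label{eqn:fiber}
F_i\otimes(U_a/U_b)\cong
R\Gamma\bigl(\ell_i,\ P|_{\ell_i}\otimes(\mc U_a/\mc U_b)|_{X\times\{x_i\}}\bigr),
\end{equation}
compatibly with the natural maps between subquotients. By \eqref{eqn:t}, the restrictions we need are the following modules over $\cO=\cO_{\ell_i,x_i}$:
\[
\begin{array}{c|cc}
 & X\times\{x_1\} & X\times\{x_2\}\\ \hline
\mc U_0 & \cO/t^{r+1} & k^{\oplus (r+1)}\\
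\mc U_{-r}/\mc U_1 & k^{\oplus (r+1)} & \cO/t^{r+1}
\end{array}
\]
Lemma \ref{lem:minimal} (i) gives $\fa_2U_0=0$ and $\fa_1U\subset U_1$. Hence
\begin{equation}\label{eqn:zero}
\fa_2\fa_1U=0 .
\end{equation}

\smallskip\noindent\emph{Step 3. The other order.}
At $x_2$, the map $\mc U_0/\mc U_1\to\mc U_{-r}/\mc U_1$ becomes the inclusion of the socle $k\to\cO/t^{r+1}$. It induces zero on $\Tor_0(\cO/t^c,-)$ for $1\le c\le r$. By \eqref{eqn:fiber}, the map $F_2\otimes(U_0/U_1)\to F_2\otimes(U/U_1)$ is thus not injective on cohomology. Lemma \ref{lem:minimal} (iii) gives an element $v\in\fa_2U$ lying in $U_0\setminus U_1$.

At $x_1$, the map $\mc U_0\to\mc U_0/\mc U_1$ becomes $\cO/t^{r+1}\to k$. It induces zero on $\Tor_1(\cO/t^c,-)$ for $1\le c\le r$. So $F_1\otimes U_0\to F_1\otimes(U_0/U_1)$ is not surjective on cohomology, and Lemma \ref{lem:minimal} (ii) gives $\fa_1v\ne0$. Thus $\fa_1\fa_2U\ne0$, contrary to \eqref{eqn:zero}.
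\end{proof}

\section{Construction of the conic bundle}\label{sec:construction}

We keep the notation of \S\ref{sec:canonical} and put $d=\dim M$. The field $k$ is algebraically closed until \S\ref{subsec:structure}.

\subsection{Projections of skyscraper sheaves}

By \eqref{eqn:serre} and Proposition \ref{prop:contract}, we have $P_y\otimes\tau\cong P_y$. So the autoequivalence $\Phi(\tau\otimes\Phi^{-1}(-))$ fixes every $\cO_y$. It is therefore the tensor product with a line bundle $H$ on $Y$ \cite[Corollary 5.23]{Hu06}. Put
\[
\mc B_j=\Phi(\mc A_j),\qquad Q_j^y=\Phi(K_j(P_y))\in\mc B_j .
\]
Lemma \ref{lem:K} gives triangles and isomorphisms
\begin{equation}\label{eqn:Q}
Q_{j-1}^y\to Q_j^y\to\cO_y,\qquad Q_{j+2}^y\cong Q_j^y\otimes H .
\end{equation}
For $B\in\mc B_j$, semiorthogonality gives
\begin{equation}\label{eqn:lift}
\Hom^i(B,Q_j^y)\xrightarrow{\ \sim\ }\Hom^i(B,\cO_y).
\end{equation}
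The Serre functor of $\mc A_j$ is $\pi^*\omega_M\otimes-[d]$, and $K_j(P_y)$ is invariant under $\pi^*\omega_M$. Dualizing \eqref{eqn:lift}, on the left in $\mc B_j$ and on the right in $D^b(Y)$, we obtain
\begin{equation}\label{eqn:dual}
\Hom^i(\cO_y,B)\cong\Hom^{i-1}(Q_j^y,B)\qquad(B\in\mc B_j).
\end{equation}

Call an integral curve $C\subset Y$ \emph{positive} if $H\cdot C>0$. A \emph{branch} of $C$ at $y$ is an irreducible component of the spectrum of $\widehat{\cO}_{C,y}$.

\begin{lemma}\label{lem:local}
Let $Q=Q_j^y$, and let $\widehat Q$ be its pull-back to $\widehat R=\widehat{\cO}_{Y,y}$. Then $\widehat Q$ has a direct summand $T^y$ which is a non-zero module of pure dimension one, with the following properties.
\begin{enumerate}
\item The map $\widehat Q\to k$ from \eqref{eqn:Q} factors through the projection to $T^y$.
\item An integral curve $C\subset\Supp\mc H^i(Q)$ is positive if and only if $i=0$ and $C$ has a branch at $y$ contained in $\Supp T^y$.
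\item Every irreducible component of $\Supp T^y$ is a branch of a positive curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the composite $Q\otimes H^{-1}\cong Q_{j-2}^y\to Q_{j-1}^y\to Q$. Its cone is a sheaf of length $2$ at $y$. Trivialize $H$ near $y$, so that $u\in\End(\widehat Q)$. The subalgebra $\widehat R[u]$ is finite over $\widehat R$, hence a product of local rings. So $\widehat Q=T^y\oplus Q'$, where $u$ is invertible on $Q'$, and a power of $u$ acts on $T^y$ as an element of $\mathfrak m_y\widehat R[u]$.

The cone of $u$ on $T^y$ is a module of length $2$. By Nakayama's lemma $T^y$ has cohomology only in degree $0$, and then $u$ is injective on it with cokernel of length $2$. Thus $T^y$ is non-zero of dimension at most one. It has no submodule of finite length, since $u$ would be injective and nilpotent on the largest one. The map $\widehat Q\to k$ is killed by $u$, so it vanishes on $Q'$. This proves (i).

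(ii) Let $\nu\colon\widetilde C\to C$ be the normalization, and let $\mc G$ be the underived pull-back of $\mc H^i(Q)$ modulo torsion. The determinant of $u\colon\mc G\otimes\nu^*H^{-1}\to\mc G$ is a section of $\nu^*H^{\rk\mc G}$ which is invertible outside $\nu^{-1}(y)$. At a point over $y$, it vanishes exactly when $H^i(T^y)$ contributes a non-zero summand to the completion of $\mc G$. This means that $i=0$ and that the corresponding branch lies in $\Supp T^y$.

(iii) Such a component is an associated prime of $H^0(\widehat Q)$. So it is an associated prime of $\widehat R/\mathfrak p\widehat R$ for some associated prime $\mathfrak p$ of $\mc H^0(Q)_y$. This ring is reduced and equidimensional by excellence. Hence $\mathfrak p$ defines a curve, and (ii) applies.
\end{proof}

\begin{lemma}\label{lem:sheaf}
The object $Q_j^y$ is a sheaf of pure dimension one. Every component of its support is a positive curve through $y$. Moreover, $z\in\Supp Q_j^y$ if and only if $y\in\Supp Q_j^z$.
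\end{lemma}

\begin{proof}
We drop the index $j$. Take $z\in\Supp Q^y$, and let $m$ be the largest integer with $\mc H^m(Q^y)_z\ne0$. There is a non-zero map $Q^y\to\cO_z[-m]$, and it lifts to $Q^z[-m]$ by \eqref{eqn:lift}. Complete at $z$. By Lemma \ref{lem:local} (i), we obtain a non-zero homomorphism from the completion of $\mc H^m(Q^y)$ to $T^z$. Since $T^z$ is pure, Lemma \ref{lem:local} (iii) shows that $\Supp\mc H^m(Q^y)$ contains a positive curve through $z$. By Lemma \ref{lem:local} (ii), we have $m=0$, and this curve is one of the finitely many with a branch in $\Supp T^y$.

Hence $\Supp Q^y$ is a finite union of positive curves through $y$, and $\mc H^i(Q^y)=0$ for $i>0$. For $i<0$ the support of $\mc H^i(Q^y)$ contains none of these curves, so it is finite. By \eqref{eqn:dual} and \eqref{eqn:lift},
\[
\Hom^i(\cO_z,Q^y)\cong\Hom^{i-1}(Q^z,\cO_y)
\]
for all $y,z$. This proves the symmetry. The right side vanishes for $i\le0$, so the lowest non-zero cohomology sheaf of $Q^y$ has no subsheaf of finite length. Therefore $Q^y$ is a pure sheaf.
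\end{proof}

Let $\mc K_j\in D^b(Y\times Y)$ be the kernel of $\Phi K_j(\Phi^{-1}(-)\otimes\tau^{-j})$, the projection to $\mc B_j$. Its derived restriction to $\{y\}\times Y$ is the sheaf $Q_j^y$. So $\mc K_j$ is a sheaf, flat over the first factor \cite[Lemma 3.31]{Hu06}, and there is an exact sequence
\begin{equation}\label{eqn:family}
0\to\mc K_{j-1}\otimes p_1^*H^{-1}\to\mc K_j\to\cO_{\Delta_Y}\to0 .
\end{equation}
Let $\mc C_j$ be the category of coherent sheaves lying in $\mc B_j$. The next argument follows \cite[Lemma 3.1]{Br02}.

\begin{lemma}\label{lem:abelian}
The category $\mc C_j$ is closed under kernels and cokernels. Its objects have no non-zero subsheaves of finite length.
\end{lemma}

\begin{proof}
An object $B$ lies in $\mc B_j$ if and only if $\mc K_{j+1}(B)=0$. By the symmetry in Lemma \ref{lem:sheaf}, the support of $\mc K_{j+1}$ has one-dimensional fibers over the second factor. Hence $\mc K_{j+1}$ sends sheaves to complexes in degrees $0$ and $1$, and the spectral sequence computing $\mc K_{j+1}(B)$ from the $\mc H^i(B)$ degenerates. So $\mc B_j$ is closed under taking cohomology sheaves. Applying this to cones gives the first assertion. The second is \eqref{eqn:dual} for $i=0$.
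\end{proof}

\subsection{The fibers}

By flatness, $\chi(Q_i^y)$ is independent of $y$, and it increases by one with $i$. From now on, $j$ is the integer with $\chi(Q_j^y)=1$.

\begin{proposition}\label{prop:fiber}
We have $Q_j^y\cong\cO_{C_y}$, where $C_y\subset Y$ is isomorphic to a smooth conic or a plane double line. Every non-zero map $Q_j^y\to Q_j^z$ is an isomorphism.
\end{proposition}

\begin{proof}
Define the degree of a one-dimensional sheaf $G$ to be $\chi(G\otimes H)-\chi(G)$. It is the $H$-degree of the cycle of $G$. Every $Q_i^y$ has degree $2$ by \eqref{eqn:Q}, and its non-zero subquotients in $\mc C_i$ have positive degree by Lemmas \ref{lem:sheaf} and \ref{lem:abelian}.

Call a non-zero object of $\mc C_i$ \emph{minimal} if it has no proper non-zero subobject in $\mc C_i$. By \eqref{eqn:lift}, a minimal object $A$ embeds in $Q_i^z$ for every $z\in\Supp A$. For each $i$ there are thus two possibilities.
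\begin{itemize}
\item[(a)] $Q_i^y$ is minimal. Then every non-zero map $Q_i^y\to Q_i^z$ is an isomorphism, by comparing degrees. So $Q_i^y\cong Q_i^z$ for all $z\in\Supp Q_i^y$. All components of the support pass through all such $z$, so the support is irreducible.
\item[(b)] $Q_i^y$ is an extension of two minimal objects $A,B$ of degree $1$. Each is torsion-free of rank one on an integral curve through $y$. Both embed in $Q_i^y$, so either $A\cong B$ or $Q_i^y\cong A\oplus B$.
\end{itemize}
We also note that for $G\in\mc C_j$, the vanishing of $\Ext^*(G,Q_{j-1}^y)$ and the local-to-global spectral sequence give
\begin{equation}\label{eqn:acyclic}
H^0(\cHom(G,Q_{j-1}^y))=H^1(\cHom(G,Q_{j-1}^y))=0 .
\end{equation}

Suppose that (b) holds for $i=j$. As $\chi(Q_j^y)$ is odd, we have $\chi(A)\ne\chi(B)$, and hence $Q_j^y=A\oplus B$.

Assume first that $A$ and $B$ have different supports. Then $Q_{j-1}^y$ has reducible support, so it is a direct sum $A'\oplus B'$ as in (b). By purity we may assume $A'\subset A$ and $B'\subset B$. The total colength is one, so one of these inclusions is an equality. This contradicts $\mc B_j\cap\mc B_{j-1}=0$.

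Assume next that $A$ and $B$ have the same support $C$. For $z\in C$, both embed in $Q_j^z$, so $Q_j^z\cong A\oplus B$. By \eqref{eqn:lift} and Schur's lemma, $\Hom(A,\cO_z)$ and $\Hom(B,\cO_z)$ are one-dimensional. Thus $A$ and $B$ are line bundles on $C$. The subsheaf $Q_{j-1}^y\subset A\oplus B$ is an $\cO_C$-module of rank $2$, and \eqref{eqn:acyclic} gives
\[
\chi(A^{-1}\otimes Q_{j-1}^y)=0=\chi(B^{-1}\otimes Q_{j-1}^y).
\]
So $\deg_CA=\deg_CB$, contrary to $\chi(A)\ne\chi(B)$.

Hence (a) holds for $i=j$, which proves the second assertion. For $z$ in the support we have $\Hom(Q_j^y,\cO_z)\cong\End(Q_j^y)=k$. So $Q_j^y$ is a line bundle on a subscheme $C_y$, which is irreducible, has no embedded points, and has multiplicity at most $2$. The sheaf $\cHom(Q_j^y,Q_{j-1}^y)$ is the ideal of $y$ in $C_y$. By \eqref{eqn:acyclic},
\[
H^0(\cO_{C_y})=k,\qquad H^1(\cO_{C_y})=0 .
\]
It follows that $(C_y)_{\mathrm{red}}\cong\PP^1$. If $C_y$ is not reduced, its nilradical is a line bundle on $\PP^1$ with $\chi=0$, namely $\cO(-1)$. Since $H^1(\PP^1,T_{\PP^1}(-1))=0$, there is only one such thickening, the plane double line. In both cases $\Pic C_y\cong\Pic\PP^1$, so $\chi(Q_j^y)=1$ forces $Q_j^y\cong\cO_{C_y}$.
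\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{subsec:structure}

Let $k$ be arbitrary. The kernels $\mc K_i$ are defined over $k$, and the results above apply over $\bar k$. By Proposition \ref{prop:fiber} and Nakayama's lemma, $\mc K=\mc K_j$ is locally cyclic. So it is a line bundle on a closed subscheme $\mc R\subset Y\times Y$, which is flat over the first factor and contains $\Delta_Y$ by \eqref{eqn:family}. Let $h\colon Y\to\Hilb(Y)$ be the classifying morphism of $\mc R$.

\begin{claim}
We have $\mc R=Y\times_{\Hilb(Y)}Y$. In particular, $\mc R$ is an equivalence relation.
\end{claim}

\begin{proof}
We may assume $k=\bar k$. Let $a,b\colon S\to Y$ be morphisms from a scheme of finite type. Denote by $\mc K_a$ and $\mc R_a$ the pull-backs to $S\times Y$, and by $\Gamma_b$ the graph of $b$. If $ha=hb$, then $\Gamma_b\subset\mc R_b=\mc R_a$, so $(a,b)\in\mc R(S)$.

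Conversely, suppose $\Gamma_b\subset\mc R_a$. Locally on $S$ there is a surjection $\mc K_a\to\cO_{\Gamma_b}$. We have $\Ext^*(Q_j^{a(s)},Q_{j-1}^{b(s)})=0$ for all $s\in S$. By base change and \eqref{eqn:family}, the surjection lifts to a map $\mc K_a\to\mc K_b$. This map is non-zero on each fiber, hence an isomorphism by Proposition \ref{prop:fiber} and flatness. Therefore $\mc R_a=\mc R_b$.
\end{proof}

A flat and proper equivalence relation on a quasi-projective scheme has an effective quasi-projective quotient, and the quotient map is faithfully flat \cite[Theorem 2.9]{AK80}. We obtain $\rho\colon Y\to N$ with $\mc R=Y\times_NY$. The scheme $N$ is proper and geometrically connected. It is smooth because regularity descends along faithfully flat maps. The geometric fibers of $\rho$ are the curves $C_y$, so $\rho$ is a conic bundle with geometrically irreducible fibers. In particular $R\rho_*\cO_Y=\cO_N$, and $\rho^*$ is fully faithful with admissible image.

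It remains to prove $\mc B_j=\rho^*D^b(N)$. Membership in either category can be tested over $\bar k$, so let $k=\bar k$. The sheaves $Q_j^y\cong\rho^*\cO_{\rho(y)}$ lie in both. In either category, an object $B$ with $\Hom^*(B,Q_j^y)=0$ for all $y$ is zero; for $\mc B_j$ this is \eqref{eqn:lift}. Applying this to left adjoint projections, we see that both categories have left orthogonal ${}^\perp\{Q_j^y\mid y\in Y\}$. As they are admissible, they coincide. \qed

\section{Fourier--Mukai partners of $\PP^1$-bundles}\label{sec:FM}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Phi\colon D^b(X)\to D^b(Y)$ be an equivalence. Since $V$ is untwisted, we may compose $\Phi$ with a power of $\cO(1)$ and assume $j=0$ in Theorem \ref{thm:structure}. Then $\Psi_0=\rho_*\Phi\pi^*$ is an equivalence $D^b(M)\to D^b(N)$. This proves (i).

(ii) If $p\ne2$ or $\dim M=1$, then $\rho$ is smooth by Lemma \ref{lem:smooth}. Let $V$ be decomposable, and suppose that over $\bar k$ the fiber over $n$ is a double line with reduction $\ell$. Then $\rho_*\cO_\ell(-1)=0$ and $K_Y\cdot\ell=-1$. By Serre duality, $\cO_\ell$ lies in ${}^\perp\rho^*D^b(N)=\Phi(\mc A_1)$. Write $\cO_\ell=\Phi\iota_1(G)$. Then $\Psi_0(V\otimes G)\cong\rho_*\cO_\ell=\cO_n$ is indecomposable, which is absurd.

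So in all three cases $Y=\PP(W)$ for a twisted bundle $W$ on $N$, and $\Phi$ respects the decompositions $\langle\mc A_0,\mc A_1\rangle$ of $X$ and $Y$. Lemma \ref{lem:gluing} gives \eqref{eqn:intertwine}, and also the converse.

(iii) For $V=\cO_M\oplus L$, the relation \eqref{eqn:intertwine} reads
\[
W\otimes-\ \cong\ \Psi_0\Psi_1^{-1}\oplus\Psi_0(L\otimes\Psi_1^{-1}(-)).
\]
So the kernel $\Delta_*W$ has two non-zero direct summands. They must be $\Delta_*W_0$ and $\Delta_*W_1$ for twisted line bundles $W_0,W_1$. Put $L'=W_1\otimes W_0^{-1}\in\Pic N$. Then $Y\cong\PP(\cO_N\oplus L')$. Composing the second summand with the inverse of the first gives $\Psi_0(L\otimes\Psi_0^{-1}(-))\cong L'\otimes-$. For the converse, take $\Psi_0=\Psi_1=\Psi$ in (ii). \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

Call an equivalence \emph{standard} if its kernel is a shifted line bundle on the graph of an isomorphism. This can be tested over $\bar k$. There it holds as soon as the images of all skyscraper sheaves have finite support \cite[Lemma 4.5, Corollaries 5.23 and 6.14]{Hu06}.

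\paragraph{Case: $\omega_M$ is ample.}
The canonical morphism of $M$ is finite, and $\Supp P_y$ is finite over $M$. By Proposition \ref{prop:contract}, every $P_y$ has finite support. So $\Phi$ is standard and $Y\cong X$.

\paragraph{Case: $M=E$ is an elliptic curve.}
Let $G\subset\Aut D^b(E)$ be generated by the Fourier transform and by tensoring with $\cO_E(O)$, where $O$ is the origin. The group $G$ acts through all of $\mathrm{SL}_2(\Z)$ on pairs (rank, degree). It also acts through all of $\mathrm{SL}_2(\Z)$, by conjugation, on the group $E\times\hat E=E\times E$ of translations and twists of degree zero \cite{Mu81,Or02}.

Let $\Psi\colon D^b(E)\to D^b(N)$ be an equivalence. Over $\bar k$, the objects $\Psi^{-1}(\cO_n)$ are shifts of simple sheaves and have a common rank and degree. An element of $G$ makes the rank zero. Hence $\Psi$ is an element $g\in G$ followed by a standard equivalence, and $N\cong E$.

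Apply Theorem \ref{thm:main} (iii) with $L$ of order $m$. Conjugation by $g$ sends $(0,L)$ to $(bL,iL)$ with $b,i$ coprime, and every coprime pair occurs. The result is a tensor functor exactly when $m\mid b$. So the partners are the $\PP(\cO_E\oplus L^i)$ with $(i,m)=1$. By the Krull--Schmidt theorem, the surfaces for $i$ and $i'$ are isomorphic if and only if $\phi^*L^i\cong L^{\pm i'}$ for an automorphism $\phi$ of the curve $E$. Translations fix $L$ and $-1\in\Aut_0(E)$, so this means $i'\in iH_L$. The count follows.

Let $L$ have infinite order. The object $P=\Psi^{-1}(\cO_n)$ satisfies $P\otimes L\cong P$. Taking determinants gives $\rk P=0$. So $\Psi$ is standard and $Y\cong X$.

Finally, let $k=\bar k$ and let $V$ be indecomposable. Then $\Br(E)=0$, and \eqref{eqn:intertwine} gives $\End(V)\cong\End(W)$, these being the endomorphism algebras of the two kernels. So $W$ is indecomposable. There are exactly two ruled surfaces over $E$ defined by indecomposable bundles \cite[Theorem V.2.15]{Ha77}, and they have $\dim\End(V)=1$ and $2$ respectively. Hence $Y\cong X$.

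\paragraph{Case: $M$ is a K3 surface over $\C$.}
Let $Y=\PP(W)$ be as in Theorem \ref{thm:main} (ii). Then $N$ is a K3 surface \cite[Corollary 10.2]{Hu06}. Let $\mc E_0,\mc E_1$ be the kernels of $\Psi_0,\Psi_1$. From \eqref{eqn:intertwine} and its adjoint we get
\begin{equation}\label{eqn:kernels}
p_1^*V\otimes\mc E_0\cong p_2^*W\otimes\mc E_1,\qquad
p_1^*\cEnd V\otimes\mc E_0\cong p_2^*\cEnd W\otimes\mc E_0 .
\end{equation}
The same relations hold for the cohomology sheaves of the kernels.

\begin{claim}\label{cla:point}
If $\Psi_0(\cO_x)$ has finite support for some $x\in M$, then $Y\cong X$.
\end{claim}

\begin{proof}
By \cite[Lemma 4.5, Corollary 6.14]{Hu06}, over an open subset of $M$ the kernel $\mc E_0$ is a shifted line bundle on the graph of a birational map $g\colon M\dashrightarrow N$. Both surfaces are K3, so $g$ is an isomorphism. Restrict the corresponding cohomology sheaves in the first relation of \eqref{eqn:kernels} to the graph, and take reflexive hulls. We find that $V$ and $g^*W$ differ by a twisted line bundle.
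\end{proof}

\begin{claim}\label{cla:K3}
If $Y\not\cong X$, then up to a twist $V$ is trivial or equal to $\cO_M\oplus f^*\cO(a)$, for an elliptic fibration $f$ and some $a\ge1$.
\end{claim}

\begin{proof}
By Claim \ref{cla:point}, the support of some $\mc H^i(\mc E_0)$ has a component of dimension $e\ge3$ dominating $M$. Choose a resolution $Z$ of this component on which the pull-back of $\mc H^i(\mc E_0)$ modulo torsion is a vector bundle $\mc G$. Let $q_M,q_N$ be the projections of $Z$. Then
\[
q_M^*\cEnd V\otimes\mc G\cong q_N^*\cEnd W\otimes\mc G .
\]
Chern characters give $q_M^*c_2(\cEnd V)=q_N^*c_2(\cEnd W)$ in rational cohomology. Multiplying by the $(e-2)$-th power of an ample class of $N$, we get $c_2(\cEnd V)=0$.

By Riemann--Roch and Serre duality, $h^0(\cEnd V)\ge4$. The determinant is a quadratic form on the traceless endomorphisms, so there is a nilpotent endomorphism $\theta\ne0$. After twisting $V$, its kernel and image give a sequence
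\begin{equation}\label{eqn:ext}
0\to\cO_M(D)\to V\to\mc I_\xi\to0,
\end{equation}
where $D\ge0$, the subscheme $\xi$ is finite, and $\theta$ vanishes exactly on $D\cup\xi$. The condition $c_2(\cEnd V)=0$ says that $D^2=4\operatorname{length}\xi$.

Let $x\in M$ be very general. The fibers of $q_N$ have positive dimension. So there is a non-constant map $g\colon C\to M$ from a smooth curve, with $x\in g(C)$, such that $g^*\cEnd V\otimes\mc G_C\cong\mc G_C^{\oplus4}$. Every tensor power of $g^*\cEnd V$ is then a direct summand of a sum of copies of $\cEnd\mc G_C$. Thus $g^*\cEnd V$ is finite in the sense of Nori, and becomes trivial on a finite \'etale cover \cite{No76}. Replace $C$ by this cover. Then $g^*V$ is a sum of two equal line bundles, and $g^*\theta$ is a non-zero constant matrix. Hence $g(C)$ misses $D\cup\xi$, and \eqref{eqn:ext} splits on $C$.

As $x$ lies on no $(-2)$-curve, $g(C)^2\ge0$. The Hodge index theorem gives $D^2\le0$, so $\xi=\emptyset$ and $D^2=0$. If $D=0$, then $V$ is trivial because $H^1(\cO_M)=0$. Otherwise $g(C)^2=0$ and $D$ is proportional to $g(C)$. Then $g(C)$ is a fiber of an elliptic fibration $f$ with $\cO_M(D)\cong f^*\cO(a)$, and $f$ does not depend on $x$. The class of \eqref{eqn:ext} lies in
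\[
H^1(M,f^*\cO(a))=H^0(\PP^1,\cO(a)\otimes R^1f_*\cO_M).
\]
It vanishes at the very general point $f(x)$, since pull-back to $C$ is injective on the cohomology of the fiber. So it is zero.
\end{proof}

For trivial $V$, the assertion is Theorem \ref{thm:main} (iii) with $L=\cO_M$. Let $L=f^*\cO(a)$. For $r>0$ and $(i,r\lambda_f)=1$, let $J$ be Bridgeland's relative moduli space of stable sheaves of rank $r$ and degree $i$ on the fibers of $f$. Its universal sheaf on $J\times_{\PP^1}M$ gives an equivalence $\Theta\colon D^b(J)\to D^b(M)$ \cite{Br98}, and $J\cong J^i(M)$ over $\PP^1$ \cite[Lemma 4.2]{BM01}. Since $\Theta$ commutes with tensoring by $\cO_{\PP^1}(a)$, all the listed varieties are partners of $X$.

Conversely, let $\Psi$ and $L'$ be as in Theorem \ref{thm:main} (iii). We argue as in \cite[Proposition 4.4]{BM01}. The objects $\Psi^{-1}(\cO_n)$ are indecomposable and $L$-invariant, so each is supported on one fiber of $f$. Their supports cover $M$, so one of them, $P$, lies on a smooth fiber. By \cite[Lemma 2.9]{BM01},
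\[
\sum_l\dim\Ext^1(\mc H^l(P),\mc H^l(P))\le\dim\Ext^1(P,P)=2 .
\]
Each non-zero $\mc H^l(P)$ contributes at least $2$, by Riemann--Roch and Serre duality. So $P$ is a shift of a simple sheaf. If this is a skyscraper sheaf, Claim \ref{cla:point} applies. Otherwise it is a stable bundle on the fiber, of rank $r$ and degree $i$, say. The equality $\chi(\Psi^{-1}\cO_N,P)=1$ gives $(i,r\lambda_f)=1$. Now $\Psi\Theta$ sends a skyscraper sheaf to a shift of one. Claim \ref{cla:point}, applied to $J$, yields $\PP(\cO_N\oplus L')\cong\PP(\cO_{J^i(M)}\oplus f_i^*\cO(a))$. \qed

\subsection{Two examples}

\begin{example}\label{ex:Enriques}
Let $M$ be a complex Enriques surface and $X=\PP(\cO_M\oplus\omega_M)$. Let $S$ be a section with normal bundle $\omega_M$. Then $\omega_X|_S$ is trivial, and $\Ext^*(\cO_S,\cO_S)=H^*(\cO_M)\oplus H^{*-1}(\omega_M)$. So $\cO_S$ is spherical and defines an autoequivalence $\Phi$ \cite{ST01}. The object $\Phi(\cO_X)$ is the cone of $\cO_S[-3]\to\cO_X$. It has $\cO_S$ as a cohomology sheaf, so it lies in no $\mc A_i$.

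Since $M$ is not uniruled, $\pi$ is the only conic bundle structure on $X$. The conclusion of Theorem \ref{thm:structure} would force $\Phi$ to permute the $\mc A_i$. Hence that theorem fails here, although $\omega_M^{2}$ is trivial.
\end{example}

\begin{example}\label{ex:wild}
We show that the Moret-Bailly pencil \cite{MB81} in characteristic $2$ gives a singular $\rho$. Let $k=\bar k$ and $p=2$. Let $E$ be the curve $y^2+y=x^3$, whose Frobenius endomorphism satisfies $F^2=-2$, and put $B=E\times E$. The kernel of $F\colon B\to B$ is $\alpha_2\times\alpha_2$. Let $q\colon B\times\PP^1\to Y$ be the quotient by the tautological family of its subgroups of order $2$, which has Lie algebra $\cO_{\PP^1}(-1)$. Let $\sigma\colon B\times\PP^1\to B$ be the projection. Then $F\sigma=\rho q$ for a conic bundle $\rho\colon Y\to B$ all of whose fibers are double lines. Every rational curve on $Y$ is a reduced fiber $\ell$, with $K_Y\cdot\ell=-1$. So $Y$ has no smooth conic bundle structure.

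The ideal of the diagonal for the double cover $q$ is $\cO_{\PP^1}(1)$, and $\omega_q\cong\cO_{\PP^1}(-1)$. The triangle
\[
\sigma^*G\otimes\cO_{\PP^1}(1)\to q^*q_*\sigma^*G\to\sigma^*G
\]
shows that $\kappa=q_*\sigma^*$ is fully faithful. Duality for $q$ gives $\Hom^*(\kappa G,\rho^*G')=0$. The images of $\rho^*$ and $\kappa$ contain the structure sheaves of the fibers and of the lines $\ell$. They therefore generate each $\cO_\ell(-1)$ and each $\cO_y$. Hence
\[
D^b(Y)=\langle\rho^*D^b(B),\kappa D^b(B)\rangle,\qquad \rho_*\kappa\cong F_* .
\]

The positive Hermitian matrix
\[
\begin{pmatrix}2&F\\-F&2\end{pmatrix}=F\begin{pmatrix}-F&1\\-1&-F\end{pmatrix}
\]
defines an ample line bundle $L$ on $B$ with $\chi(L)=2$. The last matrix is invertible, so the isogeny $\phi_L\colon B\to\hat B$ equals $F$ up to an isomorphism. Let $V$ be the Fourier transform of $L$, a bundle of rank $2$ on $\hat B$. By \cite[(3.4), (3.7), (3.10)]{Mu81}, the following functors agree up to equivalences on both sides: $V\otimes-$, convolution with $L$, $\phi_L^*$, and $\phi_{L*}$. Lemma \ref{lem:gluing} gives $Y\in\FM(\PP(V))$. Thus the hypothesis of Theorem \ref{thm:main} (ii) cannot be dropped.
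\end{example}

\begin{thebibliography}{LST10}
\bibitem[AK80]{AK80} A.~Altman and S.~Kleiman, Compactifying the Picard scheme, Adv. Math. 35 (1980).
\bibitem[Be09]{Be09} M.~Bernardara, A semiorthogonal decomposition for Brauer--Severi schemes, Math. Nachr. 282 (2009).
\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compositio Math. 125 (2001).
\bibitem[Br98]{Br98} T.~Bridgeland, Fourier--Mukai transforms for elliptic surfaces, J. Reine Angew. Math. 498 (1998).
\bibitem[Br02]{Br02} T.~Bridgeland, Flops and derived categories, Invent. Math. 147 (2002).
\bibitem[BM01]{BM01} T.~Bridgeland and A.~Maciocia, Complex surfaces with equivalent derived categories, Math. Z. 236 (2001).
\bibitem[CS07]{CS07} A.~Canonaco and P.~Stellari, Twisted Fourier--Mukai functors, Adv. Math. 212 (2007).
\bibitem[Ha77]{Ha77} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
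\bibitem[Hu06]{Hu06} D.~Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry}, Oxford University Press, 2006.
\bibitem[IO26]{IO26} D.~Ito and N.~Olander, Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer, arXiv:2609.28867.
\bibitem[KO15]{KO15} K.~Kawatani and S.~Okawa, Nonexistence of semiorthogonal decompositions and sections of the canonical bundle, arXiv:1508.00564.
\bibitem[KL15]{KL15} A.~Kuznetsov and V.~Lunts, Categorical resolutions of irrational singularities, Int. Math. Res. Not. (2015).
\bibitem[LST10]{LST10} A.~C.~L\'opez Mart\'in, D.~S\'anchez G\'omez and C.~Tejero Prieto, Relative Fourier--Mukai transforms for Weierstrass fibrations, abelian schemes and Fano fibrations, arXiv:1011.1890.
\bibitem[MB81]{MB81} L.~Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$, Ast\'erisque 86 (1981).
\bibitem[Mu81]{Mu81} S.~Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981).
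\bibitem[No76]{No76} M.~Nori, On the representations of the fundamental group, Compositio Math. 33 (1976).
\bibitem[Or92]{Or92} D.~Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
\bibitem[Or02]{Or02} D.~Orlov, Derived categories of coherent sheaves on abelian varieties and equivalences between them, Izv. Math. 66 (2002).
\bibitem[Pi23]{Pi23} D.~Pirozhkov, Stably semiorthogonally indecomposable varieties, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).
\bibitem[Pi26]{Pi26} D.~Pirozhkov, On the support of admissible subcategories, arXiv:2605.28624.
\bibitem[ST01]{ST01} P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).
\bibitem[To06]{To06} Y.~Toda, Fourier--Mukai transforms and canonical divisors, Compos. Math. 142 (2006).
\bibitem[Ue17]{Ue17} H.~Uehara, Fourier--Mukai partners of elliptic ruled surfaces, Proc. Amer. Math. Soc. 145 (2017).
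\bibitem[UW23]{UW23} H.~Uehara and T.~Watanabe, Fourier--Mukai partners of elliptic ruled surfaces over arbitrary characteristic fields, arXiv preprint, July 2023.
\bibitem[Zu26]{Zu26} H.~Zuo, Fourier--Mukai partners and autoequivalences of moduli spaces of vector bundles, arXiv:2609.30435.
\end{thebibliography}

\end{document}
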